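\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathrm R}
\newcommand{\rH}{\mathrm H}
\newcommand{\F}{\mathrm F}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
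\newcommand{\fm}{\mathfrak m}
\newcommand{\vu}{\mathrm{vu}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\LO}{\mathrm L\Omega^1}
\newcommand{\LZ}{\mathrm{LZ}\Omega^1}
\newcommand{\ZO}{\mathrm Z\Omega^1}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\fib}{Fib}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Representability of flat cohomology over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to S$ be a flat, proper, finitely presented morphism of algebraic spaces with $S$ quasi-compact, and let $G$ be a commutative finite locally free group scheme over $X$. We show that a shift of $\R f_*G$ is a smooth higher Artin stack of finite presentation. Nothing is assumed about the characteristic of $S$, the singularities of $f$, or the structure of $G$. It follows that, for any proper morphism to a reduced noetherian scheme, the sheaves $\R^nf_*G$ are generically affine group schemes of finite type, as Bragg and Olsson expected. Both results extend to flat finitely presented commutative groups whose geometric fibers have no semiabelian part, and this condition on the fibers cannot be weakened.
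\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{pg}
Proper direct images preserve constructible \'etale sheaves, and flat proper direct images preserve perfect complexes. One would like a theorem of the same kind for fppf cohomology with coefficients such as $\mu_p$. Let $f\colon X\to S$ be proper and finitely presented, let $G$ be a finite locally free group scheme over $X$, and form $\R f_*G$ on the big fppf site of $S$. When $S$ has characteristic $p$, Bragg and Olsson proved two results \cite[1.4 and 1.10]{BO}.
\begin{itemize}
\item If $f$ is projective and $S$ is reduced and noetherian, then each $\R^nf_*G$ is representable over a dense open subscheme of $S$.
\item The complex $\R f_*G$ is algebraic, in a sense recalled in \ref{pg:global}, in three cases: $f$ smooth and $G$ \'etale; $f$ flat and $G$ of coheight $1$; $f$ flat lci and $G$ of height $1$.
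\end{itemize}
They expected that projectivity and the hypothesis on the characteristic are unnecessary, and that the conditions on $f$ and $G$ can be relaxed \cite[1.12]{BO}. They also asked for the largest possible class of coefficients \cite[1.15]{BO}. We answer these questions on representability.
\end{pg}

\begin{pg}{\bf Statements of results.}
A group scheme $G$ of finite type over a field $k$ is \emph{virtually unipotent} if the reduced identity component of $G_{\bar k}$ is unipotent. Such groups are affine and form a Serre subcategory. A flat finitely presented group algebraic space over an algebraic space is \emph{virtually unipotent} if its fibers are. Examples are finite locally free groups, flat quasi-finite groups of finite presentation, and vector groups. We begin with the generic statement.
\end{pg}

\begin{thm}[Generic representability]\label{T:generic}
Let $S$ be a reduced noetherian scheme, $f\colon X\to S$ a proper morphism of algebraic spaces, and $G$ a virtually unipotent group over $X$. There is a dense open $U\subset S$ over which all the sheaves $\R^nf_*G$ are flat affine group schemes of finite type.
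\end{thm}

\begin{cor}
Let $f\colon X\to\Spec k$ be a proper algebraic space over a field and let $G$ be a virtually unipotent group over $X$. Then each $\R^nf_*G$ is an affine $k$-group scheme of finite type. If $k$ is finite, then each $\rH^n(X,G)$ is finite.
\end{cor}

\begin{proof}
The first assertion is a case of \ref{T:generic}. The second follows from it by the Leray spectral sequence and Lang's theorem, as in \cite[1.7]{BO}.
\end{proof}

\begin{pg}\label{pg:global}
Following \cite[\S5]{BO}, a complex $C$ of abelian sheaves on the big fppf site of $X$ is \emph{stably algebraic} if, for all $n\gg0$, the shift $C[n]$ lies in degrees $\leq0$ and its associated higher stack is algebraic. Let $\cD^{\vu}(X)$ be the category of finitely presented stably algebraic complexes whose restriction to each geometric point has virtually unipotent cohomology groups. For quasi-compact $X$ it contains all virtually unipotent groups and all perfect complexes of vector bundles. Our main result is the following.
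\end{pg}

\begin{thm}[Global representability]\label{T:global}
Let $f\colon X\to S$ be a flat, proper, finitely presented morphism of algebraic spaces with $S$ quasi-compact. Then $\R f_*$ carries $\cD^{\vu}(X)$ into $\cD^{\vu}(S)$. In particular, $\R f_*G$ is stably algebraic and finitely presented for every finite locally free group scheme $G$ over $X$.
\end{thm}

Combining this with \cite[5.53]{BO} gives a statement about individual sheaves.

\begin{cor}\label{C:sheaves}
Let $f$ be as in \ref{T:global} and let $G$ be a virtually unipotent group over $X$. If $\R^if_*G$ is a flat algebraic space for every $i<n$, then $\R^nf_*G$ is an algebraic space of finite presentation over $S$.
\end{cor}

\begin{rem}
Flatness of $f$ cannot be dropped from \ref{T:global}; see \ref{E:nonflat}. Over an algebraically closed field, both theorems fail for every algebraic group that is not virtually unipotent; see \ref{P:sharp}.
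\end{rem}

In their three cases, Bragg and Olsson also show that $\R f_*G$ is locally built from finite locally free groups and vector groups. In characteristic $p$ we extend this as follows.

\begin{thm}\label{T:structure}
In the situation of \ref{T:global}, assume that $S$ is affine of characteristic $p$. Let $\cT(S)$ be the full triangulated subcategory of $\cD(S_{\mathrm{fppf}})$ generated by vector groups and finite locally free groups of height $1$. Let $G$ be a finite locally free group scheme over $X$ killed by a power of $p$. Then $\R f_*G\oplus\R f_*G[1]\in\cT(S)$. If $G$ is an iterated extension of groups of height $1$ or coheight $1$, then $\R f_*G\in\cT(S)$.
\end{thm}

We do not know whether the extra summand is ever needed. In mixed characteristic, finite locally free groups and vector groups do not suffice, even for smooth $f$; see \ref{E:mixed}.

\begin{pg}{\bf Methods of proof.}
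We prove finiteness first and deduce algebraicity from it. The finiteness statement, Theorem \ref{T:qcqs}, says that the direct images are quasi-compact and quasi-separated objects of the big \emph{\'etale} topos. Unlike representability, this property passes to kernels, cokernels and extensions. It also holds for nonflat proper morphisms if base change is derived, so it can be proved by noetherian induction on $X$. We split off copies of $\Ga$ and finite groups of multiplicative type at a generic point of $X$ until the coefficients vanish there. Proposition \ref{P:support} then replaces $X$ by a thickening of a smaller closed subspace. No alterations are used.

Algebraicity follows from a criterion, Theorem \ref{T:criterion}, in which quasi-compactness and strong Artin approximation take the place of effectivity of formal deformations.
\end{pg}

\begin{pg}{\bf Relation with prior work.}
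Besides \cite{BO}, the closest result is due to Madapusi and Mondal \cite[Theorem C]{MM}. Using $F$-gauges, they prove the analogue of \ref{C:sheaves} for smooth proper morphisms of $p$-adic formal algebraic spaces and finite locally free groups of $p$-power order. Theorem \ref{T:global} needs neither smoothness nor a $p$-adic base. Earlier special cases, due to Artin, Raynaud, Milne, and Bragg--Lieblich, are surveyed in \cite[\S1]{BO}.

We rely on the derived Hoobler sequence of Bragg and Olsson, which generalizes a result of Bhatt--Lurie and Scholze. Our treatment of height $1$ groups in \ref{P:basic} follows \cite[6.2]{BO}. For smooth $f$ over a perfect field, the relative Hoobler triangle used in \S\ref{S:structure} is \cite[3.2]{BO2}, and Frobenius kernels of the B\'egueri resolution appear in \cite[2.11]{BO2}. The use of animated rings in flat cohomology comes from \v{C}esnavi\v{c}ius and Scholze \cite{CS}. Proposition \ref{P:support} is a uniform relative of their $p$-adic continuity formula and of \cite[\S8]{BO}. Our finiteness condition is a nonlinear analogue of Auslander's coherent functors; see \cite{Har,Jaf}. The infinitesimal part of \ref{T:criterion} is the usual argument of Schlessinger and Artin \cite{Art}.
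\end{pg}

\begin{pg}{\bf Organization of the article.}
Section \ref{S:complexes} collects facts on algebraic complexes, and \S\ref{S:criterion} proves the criterion for algebraicity. Sections \ref{S:animated} and \ref{S:support} develop the tools for the finiteness theorem of \S\ref{S:finiteness}. Theorems \ref{T:generic} and \ref{T:global} are proved in \S\ref{S:main}, and Theorem \ref{T:structure} in \S\ref{S:structure}. Section \ref{S:examples} contains examples.
\end{pg}

\begin{pg}{\bf Conventions.}
All groups are commutative. Spectra are indexed cohomologically, so $\rH^i=\pi_{-i}$. Frobenius morphisms are denoted by $\F$. Numbered references to \cite{BO} are to its revised version.
\end{pg}

\section{Algebraic complexes}\label{S:complexes}

\begin{pg}\label{pg:A}{\bf The category $\cA(X)$.}
By an \emph{Artin stack} we mean a higher Artin stack defined with smooth atlases \cite[\S2.1]{TV}. It is \emph{finitely presented} if it is locally of finite presentation and its structure morphism and all iterated diagonals are quasi-compact. By To\"en's theorem \cite[Th\'eor\`eme 2.1]{Toen}, Artin stacks are fppf sheaves, and fppf atlases define the same class of stacks. The same holds for derived stacks.

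Algebraicity of a complex does not involve its $\bZ$-linear structure, and it will be convenient to forget that structure. For a sheaf of spectra $C$ on the big fppf site of $X$, let $\cH^i(C)$ be its cohomology sheaves and put $\st_n(C)=\Omega^\infty(C[n])$. Let $\cA(X)$ be the $\infty$-category of bounded $C$ such that $\st_n(C)$ is a smooth finitely presented Artin stack over $X$ for all $n\gg0$.

Let $C\in\cA(X)$. Taking loops shows that every $\st_n(C)$ is a finitely presented Artin stack. For $n\gg0$ the zero section of $\st_n(C)$ is smooth and surjective, since it is an fppf epimorphism whose base change along itself is $\st_{n-1}(C)\to X$. Taking fiber products along this section, we see that $\cA(X)$ is closed under shifts and cones.

A complex is stably algebraic and finitely presented if and only if its underlying sheaf of spectra lies in $\cA(X)$. Indeed, for a stably algebraic $C$ and $n\gg0$, the zero section of $\st_n(C)$ is an fppf cover \cite[5.31]{BO}, so $\st_n(C)$ is smooth. The two notions of finite presentation agree because the iterated diagonals of $\st_n(C)$ are base changes of the zero sections of the $\st_m(C)$, $m\leq n$. In particular, $\cA(X)$ contains all flat finitely presented group algebraic spaces \cite[5.48]{BO}.
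\end{pg}

\begin{pg}\label{pg:range}{\bf Spreading out.}
Fix $a\leq b$. By the Freudenthal suspension theorem, for $n\gg0$ the functor $\st_n$ identifies sheaves of spectra concentrated in degrees $[a,b]$ with pointed stacks concentrated in homotopical degrees $[n-b,n-a]$.

Finitely presented Artin stacks, their morphisms, and the properties of smoothness and surjectivity descend through filtered colimits of base rings \cite[\S2.1]{KP}. For $C\in\cA(X)$ and $n\gg0$, the required connectivity of $\st_n(C)$ is expressed by the smoothness and surjectivity of the zero sections of finitely many loop stacks. Its truncatedness is then expressed by the triviality of a higher loop stack. Hence objects and morphisms of $\cA$ also descend through filtered colimits of base rings.
\end{pg}

\begin{lem}\label{L:generic}
Let $X$ be a reduced noetherian scheme and $C\in\cA(X)$. Over some dense open subscheme, all the $\cH^i(C)$ are flat group schemes of finite type.
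\end{lem}

\begin{proof}
Suppose first that $X$ is the spectrum of a field. If $\cH^a(C)$ is the lowest nonzero cohomology sheaf, then $\cH^a(C)=\st_a(C)$ is a finitely presented group algebraic space over a field, hence a scheme. It is flat, so it lies in $\cA(X)$. We conclude by induction, using the cone of $\cH^a(C)[-a]\to C$. In general, spread out from each generic point $\eta$ the groups $\cH^i(C_\eta)$ and the triangles that assemble $C_\eta$ from them.
\end{proof}

Define $\cA^{\vu}(X)\subset\cA(X)$ by the condition on geometric fibers in \ref{pg:global}. It is stable under shifts, cones and pullback. Call a group over a field \emph{basic} if it is $\Ga$, or if it is finite of multiplicative type and either \'etale or of height $1$.

\begin{lem}\label{L:filtration}
Let $K$ be a field. Every $C\in\cA^{\vu}(\Spec K)$ has a filtration $0=C_0\to\dots\to C_r=C$ whose graded pieces are shifts of basic groups, with all the finite groups preceding all the copies of $\Ga$.
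\end{lem}

\begin{proof}
Each $\cH^i(C)$ is an extension of a unipotent group by a group of multiplicative type \cite[IV, \S3, 1.1]{DG}. The latter is finite, so its Frobenius kernels filter it by basic groups. A unipotent group is an iterated extension of subgroups of $\Ga$, and a proper subgroup of $\Ga$ is the kernel of a surjection $\Ga\to\Ga$ \cite[IV, \S2]{DG}. This gives a filtration by shifts of basic groups.

To reorder it, it suffices to show that $\Hom(M,\Ga[k])=0$ for all $k$ when $M$ is finite of multiplicative type. By \ref{pg:range} this is a reduced cohomology group of the structure sheaf of $\st_n(M)$ for some $n\geq1$. That stack is the realization of a simplicial stack with terms $\mathrm B(M^s)$, and $\R\Gamma(\mathrm B(M^s),\cO)=K$ by linear reductivity. So the reduced cohomology vanishes.
\end{proof}

\section{A criterion for algebraicity}\label{S:criterion}

In this section $S$ is affine and of finite type over $\bZ$. A \emph{stack} is an \'etale sheaf of spaces on affine $S$-schemes which is $n$-truncated for some $n$ and commutes with filtered colimits of rings. Equivalently, it is a truncated \'etale sheaf on affine $S$-schemes of finite type. Epimorphisms and homotopy sheaves refer to the \'etale topology.

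\begin{pg}\label{pg:qcqs}{\bf Quasi-compact quasi-separated stacks.}
We call a stack \emph{qcqs} if it is a coherent object of the $\infty$-topos of this last site \cite[A.2]{SAG}. For a sheaf of sets $F$, this means that there are epimorphisms $U\to F$ and $W\to U\times_FU$ with $U$ and $W$ affine of finite type. We use only the following formal properties \cite[A.2, A.3.1, A.6.1]{SAG}.
\begin{enumerate}
\item Affine schemes of finite type are qcqs, and every qcqs stack receives an epimorphism from one.
\item The class of qcqs stacks is closed under finite limits, quotients by groupoid objects, and $\pi_0$. It is stable under base change and \'etale local on $S$.
\end{enumerate}
It follows that finitely presented Artin stacks are qcqs, as are the Eilenberg--MacLane stacks of a qcqs abelian sheaf. Hence qcqs abelian sheaves are closed under kernels, cokernels and extensions. By induction on the Postnikov tower, $\Omega^\infty$ of a bounded \'etale sheaf of spectra with qcqs cohomology sheaves is qcqs.
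\end{pg}

We use the strong approximation theorem \cite{PP,Pop}; see also \cite{Rond}. It says that for an excellent henselian local ring $(R,\fm)$, an affine $R$-scheme $U$ of finite type and an integer $c\geq1$, there is $n\geq c$ such that $U(R)$ and $U(R/\fm^n)$ have the same image in $U(R/\fm^c)$.

\begin{lem}\label{L:approx}
Let $\cX$ be a qcqs stack and let $(R,\fm)$ be a strict henselization of a finite type $S$-algebra at a prime. A point of $\cX(R/\fm^c)$ which lifts to $R/\fm^n$ for every $n\geq c$ lifts to $R$.
\end{lem}

\begin{proof}
Choose an epimorphism $U\to\cX$ with $U$ affine of finite type. Since $R/\fm^n$ is strictly henselian, every point of $\cX(R/\fm^n)$ lifts to $U$. The ring $R$ is excellent, so strong approximation applies to $U_R$.
\end{proof}

\begin{cor}\label{C:vanish}
A qcqs abelian sheaf $F$ which vanishes on strictly henselian artinian local $S$-algebras is zero.
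\end{cor}

\begin{proof}
Let $x\in F(U)$ with $U$ affine of finite type. The zero locus of $x$ is a qcqs subsheaf of $U$. By \ref{L:approx}, applied over the base $U$, it contains every strict localization of $U$. Thus $x=0$.
\end{proof}

Let $B'\to B$ range over surjections of $S$-algebras with square-zero kernel. A stack $\cX$ is \emph{formally smooth} if $\cX(B')\to\cX(B)$ is always surjective on $\pi_0$. Formal smoothness of a morphism is defined by the corresponding lifting property. The stack is \emph{homogeneous} if
\[
\cX(A\times_BB')\simeq\cX(A)\times_{\cX(B)}\cX(B')
\]
for every such surjection and every $A\to B$.

\begin{thm}\label{T:criterion}
A qcqs, homogeneous, formally smooth stack $\cX$ is a smooth Artin stack of finite presentation over $S$.
\end{thm}

\begin{proof}
Fix an epimorphism $u\colon U\to\cX$ with $U$ a closed subscheme of $\bA^d_S$.

\emph{Step 1: tangent modules.} For $x\in\cX(B)$ and a $B$-module $M$, let $\Theta_x(M)$ be $\pi_0$ of the fiber of $\cX(B\oplus M)\to\cX(B)$ over $x$. By homogeneity this is a $B$-linear half exact functor of $M$. By formal smoothness it preserves surjections. It also commutes with filtered colimits, so
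\[
\Theta_x(M)=\Theta_x\otimes_BM,\qquad\text{where }\Theta_x:=\Theta_x(B).
\]
Homogeneity further shows that $\Theta_x$ commutes with base change in $B$.

We claim that $\Theta_x$ is finitely generated if $B$ is of finite type. Let $U^\epsilon$ be the tangent scheme $A\mapsto U(A[\epsilon])$, mapping to $\cX$ through $U$. Choose an epimorphism $\Spec B_1\to U^\epsilon\times_{\cX}\Spec B$. It defines an element $\theta\in\Theta_x\otimes_BB_1$, which comes from $N\otimes_BB_1$ for a finitely generated submodule $N\subset\Theta_x$. Any element of $\Theta_x$ is given by a $B[\epsilon]$-point of $\cX$, which lifts to $U$ \'etale locally on $B$. Over some \'etale cover $B\to B_2$ it is therefore the image of $\theta$ under a $B$-algebra map $B_1\to B_2$. By faithful flatness it lies in $N$.

\emph{Step 2: submersions.} Let $V=\Spec B$ be smooth over $S$, and let $x\colon V\to\cX$ be such that $dx\colon T_{V/S}\to\Theta_x$ is surjective. We show that $x$ is formally smooth. Let $A'\to A$ be surjective with square-zero kernel $J$, let $v\in V(A)$, and choose a lift $v'\in V(A')$. Use $v'$, homogeneity, and the identity $A'\times_AA'=A'\oplus J$. They identify the lifts of $v$ with $T_{V/S}\otimes_BJ$, and the classes of lifts of $x(v)$ with $\Theta_x\otimes_BJ$. The map between them is $dx\otimes J$, which is surjective.

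\emph{Step 3: an atlas.} Let $y\in U$ and let $k$ be a separable closure of its residue field. Generators of $\Theta_u\otimes k$, say $r$ of them, define a point $\xi\in\cX(k\oplus k^r)$ over $u(y)$. Let $R$ be the strict henselization of $\bA^d_S\times\bA^r$ at $(y,0)$. Sending the last $r$ coordinates to the standard basis gives a surjection of $S$-algebras $R/\fm^2\to k\oplus k^r$. By formal smoothness $\xi$ lifts successively to all $R/\fm^n$, so by \ref{L:approx} it lifts to $R$.

This lift comes from a map $x\colon V_y\to\cX$, where $V_y$ is an affine \'etale neighborhood of $(y,0)$. By the choice of $\xi$, the map $dx$ is surjective at the marked point. By Step 1 and Nakayama's lemma we may shrink $V_y$ so that $dx$ is surjective. Then $x$ is formally smooth by Step 2.

The projection $V_y\times_{\cX}U\to U$ is formally smooth, has qcqs source, and has a $k$-point over $y$. By \ref{L:approx} it has a section over an \'etale neighborhood of $y$. Finitely many such neighborhoods cover $U$. The disjoint union $V$ of the corresponding $V_y$ gives a formally smooth epimorphism $V\to\cX$.

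\emph{Step 4: induction.} The stack $V\times_{\cX}V$ is again qcqs, homogeneous and formally smooth. If $\cX$ is a subsheaf of an affine scheme of finite type, then $V\times_{\cX}V$ is an affine scheme. If $\cX$ is $0$-truncated, it is a subsheaf of $V\times_SV$. If $\cX$ is $n$-truncated with $n\geq1$, it is $(n-1)$-truncated. By induction we may thus assume that $V\times_{\cX}V$ is a finitely presented Artin stack. Its projections to $V$ are formally smooth, hence smooth. So $\cX$ is the quotient of the smooth affine scheme $V$ by a smooth finitely presented groupoid, and the theorem follows \cite[\S1.3.4]{TV}.
\end{proof}

\section{Sheaves on animated rings}\label{S:animated}

In \S\S\ref{S:animated}--\ref{S:finiteness}, the algebraic spaces $X$ and $S$ are separated and of finite type over $\bZ$, and $S$ is affine. Tensor products and fiber products are derived. A \emph{sheaf on $X$} is an \'etale hypersheaf of spectra on affine derived schemes over $X$. We regard it as a functor of animated rings and extend it to derived algebraic spaces by descent.

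\begin{defn}\label{D:def}
A sheaf $D$ on $X$ is \emph{deformable} if the following hold.
\begin{enumerate}
\item[(a)] $D$ commutes with filtered colimits.
\item[(b)] There is an integer $c$ such that, if the fiber of $R'\to R$ lies in degrees $\leq-m$ with $m\geq1$, then the fiber of $D(R')\to D(R)$ lies in degrees $\leq c-m$.
\item[(c)] $D$ preserves the fiber product $R'=R\times_{R\oplus M[1]}R$ defining a square-zero extension of $R$ by a connective module $M$.
\item[(d)] There are a complex $T_D\in\cD^-_{\coh}(X)$ and an isomorphism
\[
\fib\bigl(D(R\oplus M)\to D(R)\bigr)\simeq T_D\otimes M,
\]
natural in $R$ and in the connective $R$-module $M$.
\end{enumerate}
\end{defn}

Colimit-preserving functors from connective $R$-modules to spectra are the same as $R$-modules. Hence the \emph{tangent complex} $T_D$ is an exact functor of $D$, and deformable sheaves are closed under shifts and cones. By (c) and (d), a square-zero extension $R'\to R$ by $M$ gives a natural fiber sequence
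\begin{equation}\label{E:def}
T_D\otimes M\to D(R')\to D(R).
\end{equation}
This applies to ordinary square-zero extensions and to the steps of a Postnikov tower \cite[\S5.1]{CS}.

For $E\in\cD^-_{\coh}(X)$, the sheaf $\bV(E)\colon R\mapsto E\otimes R$ is deformable with tangent complex $E$.

\begin{pg}{\bf Extension of algebraic complexes.}
Let $C\in\cA(X)$, and regard the smooth stacks $\st_n(C)$, $n\gg0$, as derived stacks. This operation preserves fiber products along flat morphisms \cite[2.2.4.4]{TV}. So these stacks still form an $\Omega$-spectrum, and they define a sheaf on $X$ extending $C$. We denote it again by $C$. For the same reason, the extension is an exact functor and commutes with pullback.

This sheaf is deformable. Indeed, derived Artin stacks are nilcomplete and infinitesimally cartesian and have cotangent complexes \cite[\S1.4.3, \S2.2.3, Appendix C]{TV}. This gives (c) and (d), with $T_C[n]$ the dual of the cotangent complex of $\st_n(C)\to X$ along the zero section. In particular $T_C$ is perfect. Condition (b) follows from nilcompleteness and \eqref{E:def}. Condition (a) holds for ordinary rings, hence in general by \eqref{E:def} and (b).

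For a vector group the extension is $\bV(E)$, with $E$ its sheaf of sections. For a finite locally free $G$ it is the fppf cohomology $R\mapsto\R\Gamma(R,G)$, by To\"en's theorem.
\end{pg}

\begin{pg}\label{pg:push}{\bf Direct images.}
For $g\colon X\to X'$ put $(g_*D)(R)=D(X\times_{X'}\Spec R)$. If $X$ lies over $S$ and $Y$ is a derived algebraic space over $X$, let $\Gamma(Y/S,D)$ be the sheaf $A\mapsto D(Y_A)$ on $S$.

A quasi-compact separated algebraic space is assembled from finitely many affine schemes \'etale over it by elementary distinguished squares \cite[Tag 08GP]{SP}. For such $Y$, the spectrum $D(Y_A)$ is therefore obtained from finitely many $D(V_A)$, with $V$ affine and \'etale over $Y$, by a finite sequence of fiber products independent of $A$. We call this \emph{finite descent}. Together with the projection formula, it shows that if $g$ is proper and $D$ is deformable, then $g_*D$ is deformable with tangent complex $\R g_*T_D$.
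\end{pg}

\begin{defn}
Let $D$ be a functor from ordinary $X$-algebras to spectra that commutes with filtered colimits. Let $h^i(D)$ be the \'etale sheaf associated to $A\mapsto\rH^i(D(A))$. We say that $D$ is \emph{qcqs} if $h^i(D)=0$ for $i\gg0$ and every $h^i(D)$ is qcqs \'etale locally on $X$. A sheaf on $X$ is qcqs if its restriction to ordinary algebras is.
\end{defn}

This property is stable under shifts, cones and pullback. It holds for $D$ if, for every $N$, there is a map between $D$ and a qcqs functor whose fiber lies in degrees $\leq-N$. It holds for $\bV(E)$, since $E$ is locally a bounded above complex of finite free modules. It also holds for $C\in\cA(X)$: the sheaf $h^i(C)$ is $\pi_0$ of the finitely presented Artin stack $\st_i(C)$, whose zero section is smooth and surjective for $i\gg0$.

\begin{lem}\label{L:rigid}
Let $D$ be deformable and qcqs, with $T_D=0$. If $D$ vanishes on fields, then $D=0$.
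\end{lem}

\begin{proof}
By \eqref{E:def}, $D$ vanishes on artinian local rings, so all $h^i(D)$ vanish by \ref{C:vanish}. Being a hypersheaf, $D$ then vanishes on ordinary rings. Finally $D(R)\simeq D(\pi_0R)$ by \eqref{E:def} and \ref{D:def}(b).
\end{proof}

\begin{lem}\label{L:nil}
Let $X\to S$ be proper and let $D$ be deformable on $X$. Let $Y$ be a derived algebraic space over $X$ with $\pi_0Y$ proper over $X$ and all $\pi_j\cO_Y$ coherent. Then $\Gamma(Y/S,D)$ is qcqs if and only if $\Gamma(Y_{\red}/S,D)$ is.
\end{lem}

\begin{proof}
Let $Y_m$ be the $m$th Postnikov truncation of $Y$. It is obtained from $Y_{\red}$ by finitely many square-zero extensions by shifts $M$ of coherent sheaves on $\pi_0Y$. By \eqref{E:def}, each changes the cohomology by a term $\bV(\R\Gamma(\pi_0Y,T_D\otimes M))$, which is qcqs by properness. By \ref{D:def}(b) and finite descent, the fiber of $\Gamma(Y/S,D)\to\Gamma(Y_m/S,D)$ lies in degrees tending to $-\infty$ with $m$.
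\end{proof}

\begin{lem}\label{L:closed}
Let $i\colon Z\to X$ be a closed immersion. If $D$ is deformable and qcqs on $Z$, then $i_*D$ is qcqs.
\end{lem}

\begin{proof}
We may take $X=\Spec B$ and $Z=\Spec B/I$. For an ordinary $B$-algebra $A$, apply \eqref{E:def} to the Postnikov tower of $A\otimes_BB/I$. The successive fibers are $T_D\otimes_{B/I}\Tor_j^B(A,B/I)[j]$. They are qcqs as functors of $A$, because $A\mapsto\Tor_j^B(A,B/I)$ is a qcqs sheaf and $T_D$ is a bounded above complex of finite free modules. By \ref{D:def}(b) it remains to treat $A\mapsto D(A/IA)$.

Let $i_\circ$ be the direct image $F\mapsto(A\mapsto F(A/IA))$ on \'etale sheaves of sets. It preserves finite limits. It preserves epimorphisms too, since a quotient of a strictly henselian ring is strictly henselian or zero. The cohomology sheaves of $A\mapsto D(A/IA)$ are thus the $i_\circ h^n(D)$, and we must show that $i_\circ$ preserves qcqs sheaves.

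The sheaf $i_\circ\bA^1$ is the cokernel of the map $\Ga^r\to\Ga$ given by generators of $I$, so it is qcqs. Taking finite limits, $i_\circ U$ is qcqs for every affine $Z$-scheme $U$ of finite type. For general $F$, choose $U$ and $W$ as in \ref{pg:qcqs}. Then $i_\circ F$ is the quotient of $i_\circ U$ by the image of $i_\circ W\to i_\circ U\times i_\circ U$, which is a qcqs equivalence relation.
\end{proof}

\section{Sheaves supported on a closed subspace}\label{S:support}

A tower $(E_n)$ of functors to spectra is \emph{negligible} if for each $n$ there is $m\geq n$ such that $\rH^i(E_m(R))\to\rH^i(E_n(R))$ is zero for all $i$ and all $R$. If two terms of a fiber sequence of towers are negligible, so is the third.

\begin{lem}\label{L:koszul}
Let $D$ be deformable on $\Spec B$ and let $P\to B$ be a ring map. Let $(K_n)$ be a tower of $r$-truncated animated $P$-algebras such that $(\pi_jK_n)_n$ is pro-zero for each $j>0$. Then the fibers of $D(R\otimes_PK_n)\to D(R\otimes_P\pi_0K_n)$ form a negligible tower.
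\end{lem}

\begin{proof}
By \eqref{E:def} the tower is an iterated extension of the towers $T_D\otimes_BR\otimes_P\pi_jK_n[j]$ for $1\leq j\leq r$.
\end{proof}

\begin{prop}\label{P:support}
Let $D$ be a deformable qcqs sheaf on $X=\Spec B$ with $T_D$ bounded. Suppose that $D$ vanishes on the complement of $V(I)$. Then the fibers of $D(R)\to D(R\otimes_BB/I^n)$ form a negligible tower.
\end{prop}

\begin{proof}
First fix $t\in I$. Make $B$ a $\bZ[x]$-algebra by $x\mapsto t$, and put $P_n=\bZ[x]/x^n$. For a deformable sheaf $E$ define
\[
E^{(n)}(R)=E(R\otimes_{\bZ[x]}P_n),\qquad E_n=\fib(E\to E^{(n)}).
\]
These sheaves are deformable, and $T_{E_n}=T_E\otimes_{\bZ[x]}(x^n)$. If $E$ is qcqs then so are they, by \ref{L:nil} and \ref{L:closed}. Say that $E$ is \emph{$t$-good} if the tower $(E_n)$ is negligible. This property is stable under shifts and cones.

We show that $D$ is $t$-good. The complex $T_D$ is bounded coherent and vanishes after inverting $t$, so $t^a\colon T_D\to T_D$ is null for some $a\geq1$. In particular $\bV(T_D)$ is $t$-good.

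The sheaf $D^{(a)}$ is also $t$-good. Indeed, for $n\geq a$ the ring $K_n=P_a\otimes_{\bZ[x]}P_n$ has $\pi_0=P_a$ and $\pi_1=P_a$, and the transition maps act by $x$ on $\pi_1$. The composite
\[
D(R\otimes P_a)\to D(R\otimes K_n)\to D(R\otimes P_a)
\]
is the identity, and the fibers of the second map are negligible by \ref{L:koszul}. So the fibers of the first map are negligible.

It remains to treat $D_a$. Applying \eqref{E:def} to $P_{2a}\to P_a$ gives a fiber sequence
\[
D_{2a}\to D_a\xrightarrow{\,q\,}\bV(M),\qquad M=T_D\otimes_{\bZ[x]}(x^a)/(x^{2a}).
\]
On tangent complexes the first map is $t^a$, which is null. Hence $dq\colon T_D\to M$ has a retraction $s$. Let $N$ be the fiber of
\[
\bV(s)\circ q\colon D_a\to\bV(T_D).
\]
Then $N$ is deformable and qcqs, $T_N=0$, and $N$ vanishes on $B[1/t]$-algebras.

We claim that $N_n=0$ for all $n\geq1$. By \ref{L:rigid} it suffices to evaluate on a field $k$. If $t\neq0$ in $k$, then $N(k)$ and $N^{(n)}(k)$ both vanish. If $t=0$ in $k$, then $k\to k\otimes P_n$ is an isomorphism on $\pi_0$, and $N$ inverts it because $T_N=0$. This proves the claim. Thus $N$, $D_a$ and $D$ are $t$-good.

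Now let $I=(t_1,\dots,t_r)$, and let $K_{n,j}$ be the derived quotient of $B$ by $t_1^n,\dots,t_j^n$. Since $D$ is $t_j$-good, with bounds independent of the ring, the fibers of $D(R\otimes K_{n,j-1})\to D(R\otimes K_{n,j})$ form a negligible tower. Hence so do the fibers of $D(R)\to D(R\otimes K_{n,r})$. As $B$ is noetherian, the higher Koszul homology of $(t_1^n,\dots,t_r^n)$ is pro-zero \cite[Tag 0921]{SP}. By \ref{L:koszul} we may replace $K_{n,r}$ by $B/(t_1^n,\dots,t_r^n)$. These ideals are cofinal with the powers of $I$.
\end{proof}

\begin{cor}\label{C:support}
Let $f\colon X\to S$ be proper and $Z\subset X$ a closed subspace. Let $D$ be a deformable qcqs sheaf on $X$ with $T_D$ bounded and $D|_{X\setminus Z}=0$. If $\Gamma(Z/S,D)$ is qcqs, then so is $f_*D$.
\end{cor}

\begin{proof}
Let $Z_n$ be the infinitesimal neighborhoods of $Z$. Each $\Gamma_n=\Gamma(Z_n/S,D)$ is qcqs by \ref{L:nil}. By \ref{P:support} and finite descent, the fibers of $f_*D\to\Gamma_n$ form a negligible tower. The long exact sequences then give $m\geq n$, independent of $i$, such that
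\[
h^i(f_*D)\simeq\operatorname{im}\bigl(h^i(\Gamma_m)\to h^i(\Gamma_n)\bigr).
\]
These sheaves are qcqs and vanish for $i\gg0$.
\end{proof}

\begin{cor}\label{C:modification}
Let $f\colon X\to S$ be proper and $C\in\cA(X)$. Let $\pi\colon Y\to X$ be a proper morphism which is an isomorphism outside a closed subspace $Z\subset X$. Suppose that $\pi_*(C|_Y)$ is qcqs on $X$, and that $\Gamma(W/S,C)$ is qcqs for $W=Y$, $Z$ and $\pi^{-1}(Z)_{\red}$. Then $f_*C$ is qcqs.
\end{cor}

\begin{proof}
The cone $D$ of $C\to\pi_*(C|_Y)$ is deformable and qcqs and vanishes outside $Z$. Its tangent complex is bounded, because $T_C$ is perfect. The sheaf $\Gamma(Z/S,D)$ is the cone of $\Gamma(Z/S,C)\to\Gamma((Y\times_XZ)/S,C)$, so it is qcqs by \ref{L:nil}. By \ref{C:support}, the cone $f_*D$ of $f_*C\to\Gamma(Y/S,C)$ is qcqs.
\end{proof}

\section{Finiteness of proper direct images}\label{S:finiteness}

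The goal of this section is the following result, in which $f$ need not be flat.

\begin{thm}\label{T:qcqs}
If $f\colon X\to S$ is proper and $C\in\cA^{\vu}(X)$, then $f_*C$ is qcqs.
\end{thm}

\begin{pg}\label{pg:hoobler}{\bf Groups of height $1$.}
In characteristic $p$, the Lie algebra identifies finite locally free groups $H$ of height $\leq1$ with pairs $(L,\rho)$, where $L$ is finite locally free and $\rho\colon\F^*L\to L$ is linear. The associated graded of $\cO_H$ for its augmentation ideal is the quotient of $\operatorname{Sym}(L^\vee)$ by the $p$th powers of sections of $L^\vee$ \cite[VII$_{\mathrm A}$, \S7]{SGA3}.

For an animated $\bF_p$-algebra $R$, let $\LO_R$ and $\LZ_R$ be the derived functors of $1$-forms and closed $1$-forms. The Cartier operator gives a fiber sequence
\begin{equation}\label{E:cartier}
\cone(R\to\F_*R)\to\F_*\LZ_R\xrightarrow{\,\mathrm C\,}\LO_R.
\end{equation}
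For a complex $V$ and a map $\rho\colon\F^*V\to V$, put
\[
\cC_{(V,\rho)}(R)=\fib\Bigl(V\otimes\F_*\LZ_R\xrightarrow{\ \mathrm C-\widetilde\rho\ }V\otimes\LO_R\Bigr),
\]
where $\widetilde\rho$ is induced by $\rho$ and the map $\LZ_R\to\LO_R$. The derived Hoobler sequence \cite[1.19 and 7.21]{BO} is a functorial isomorphism
\begin{equation}\label{E:hoobler}
\cC_{(L,\rho)}(R)\simeq\R\Gamma(R,H)[1]
\end{equation}
of complexes of abelian groups, where $H$ corresponds to $(L,\rho)$.
\end{pg}

\begin{prop}\label{P:basic}
Let $f\colon X\to S$ be projective. Then $f_*H$ is qcqs if $H$ is a vector group, a finitely presented \'etale group scheme, or, when $X$ has characteristic $p$, a finite locally free group of height $1$.
\end{prop}

\begin{proof}
For a vector group we have $f_*\bV(E)=\bV(\R f_*E)$. If $H$ is \'etale, then $T_H=0$, so $(f_*H)(A)$ is the \'etale cohomology of the ordinary base change of $X$. By the proper base change and finiteness theorems \cite[XII, XIV]{SGA4}, the $h^i(f_*H)$ come from constructible sheaves on $S$ and vanish for $i\gg0$. Constructible sheaves are represented by finitely presented \'etale algebraic spaces, so they are qcqs.

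Let $H$ correspond to $(L,\rho)$. By \ref{L:closed} we may assume that $S$ has characteristic $p$. Put $W=\R\Gamma(X,L)$, and let $\sigma$ be the composite $\F^*W\to\R\Gamma(X,\F^*L)\to W$. Represent $W$ by a bounded above complex of finite free modules and $\sigma$ by a chain map. For each stupid truncation $W^{\geq-N}$, the functor $\cC_{(W^{\geq-N},\sigma)}$ is an iterated extension of shifts of finite locally free groups, by \eqref{E:hoobler}. It maps to $\cC_{(W,\sigma)}$ with cone in degrees $\leq-N$. Hence $\cC_{(W,\sigma)}$ is qcqs.

Pullback of forms and the counit $f^*W\to L$ give a map $\cC_{(W,\sigma)}\to f_*H[1]$. Let $Q_\rho$ be its cone. By the transitivity triangle for the cotangent complex,
\begin{equation}\label{E:Q}
Q_\rho=\fib\bigl(\mathcal Z\xrightarrow{\ \mathrm C-\widetilde\rho\ }\bV(E)\bigr),\qquad E=\R\Gamma(X,L\otimes\LO_{X/S})\in\cD^-_{\coh}(S),
\end{equation}
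where
\[
\mathcal Z(A)=\cone\bigl(W\otimes\F_*\LZ_A\to\R\Gamma(X_A,L\otimes\F_*\LZ_{X_A})\bigr).
\]
The functor $\mathcal Z$ does not depend on $\rho$. By \eqref{E:cartier}, $\cC_{(V,0)}$ is the cone of $\bV(V)\to\bV(\F^*V)$ for any $V$, so $Q_0$ is qcqs. Then \eqref{E:Q} shows first that $\mathcal Z$ is qcqs, and next that $Q_\rho$ is. Therefore $f_*H$ is qcqs.
\end{proof}

The next lemma moves basic groups from the generic point to all of $X$. It handles $\Ga$ as a quotient and finite groups as subobjects, which explains the ordering in \ref{L:filtration}.

\begin{lem}\label{L:extend}
Let $X$ be an integral projective $S$-scheme with function field $K$, and let $C\in\cA(X)$.
\begin{enumerate}
\item Every map $C_K\to\Ga[k]$ extends to a map $C\to\bV(\mathcal L)[k]$, for a line bundle $\mathcal L$ trivialized over $K$.
\item Let $M$ be a finite $K$-group which is \'etale, respectively of height $1$. Every map $M[k]\to C_K$ extends to a map $H[k]\to C$, where $H_K=M$ and $H$ is a finitely presented \'etale group scheme, respectively a finite locally free group of height $1$.
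\end{enumerate}
\end{lem}

\begin{proof}
By \ref{pg:range} the data extend to the complement $j\colon U\to X$ of an effective Cartier divisor $\Delta$, which we are free to enlarge.

(1) Take $n$ large, independently of $m$. By \ref{pg:range}, $\Hom(C,\bV(\cO(m\Delta))[k])$ is the cohomology in degree $n+k$ of $\cO(m\Delta)$ on $\st_n(C)$, relative to the zero section. Cohomology of a finitely presented Artin stack commutes with filtered colimits of quasi-coherent sheaves, and $\varinjlim\cO(m\Delta)=j_*\cO_U$ with $j$ affine. So the colimit of these groups is $\Hom(C|_U,\Ga[k])$.

(2) In the \'etale case take $H=j_!M$ and use adjunction. In the other case we may assume that $M$ corresponds over $U$ to a pair $(\cO_U^r,\rho)$. If the poles of $\rho$ are bounded by $e\Delta$, then $\rho$ preserves the lattice $\cO(-m\Delta)^r$ whenever $(p-1)m\geq e$. We obtain a tower $(H_m)$ of height $1$ groups on $X$ extending $M$.

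For an $X$-scheme $Y$ with a section put $\widetilde C(Y)=\fib(C(Y)\to C(X))$, and use the same notation over $U$. Fix $s\geq0$, and let $J_m$ be the augmentation ideal of $H_m^s$. By \ref{pg:hoobler}, the sheaf $J_m^i/J_m^{i+1}$ is a sum of copies of $\cO(im\Delta)$, compatibly in $m$. The number of copies does not depend on $m$ and is zero for large $i$. By \eqref{E:def}, $\widetilde C(H_m^s)$ has a finite filtration with graded pieces $\R\Gamma(X,T_C\otimes J_m^i/J_m^{i+1})$, $i\geq1$. Comparing graded pieces gives
\[
\varinjlim_m\widetilde C(H_m^s)\simeq\widetilde C(M^s).
\]
The stack $\st_{n+k}(H_m)$ is the realization of a simplicial scheme whose terms are powers of $H_m$, functorially in $m$. So for $n$ large, independently of $m$, the group $\Hom(H_m[k],C)$ is $\rH^n$ of a totalization of spectra $\widetilde C(H_m^s)$. These spectra are uniformly bounded below in cohomological degree, so totalization commutes with the colimit over $m$. Hence $\varinjlim\Hom(H_m[k],C)=\Hom(M[k],C|_U)$.
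\end{proof}

\begin{pg}{\bf Proof of \ref{T:qcqs}.}
Suppose first that $f$ is projective. By noetherian induction we may assume the theorem for every closed subscheme $Z\neq X$ and every object of $\cA^{\vu}(Z)$. By \ref{L:nil} we may assume that $X$ is reduced. If $X$ is a union of two smaller reduced closed subschemes $X_1$ and $X_2$, apply \ref{C:modification} to $X_1\sqcup X_2\to X$, using \ref{L:closed}. So let $X$ be integral, with function field $K$.

We now induct on the length $r$ of a filtration of $C_K$ as in \ref{L:filtration}. If $r=0$, then $C$ vanishes on a dense open subscheme, and \ref{C:support} applies. Let $r>0$. If the last graded piece is $\Ga[k]$, extend $C_K\to\Ga[k]$ by \ref{L:extend}(1) and let $C'$ be the fiber. Otherwise the first graded piece is $M[k]$ with $M$ finite; extend $M[k]\to C_K$ by \ref{L:extend}(2) and let $C'$ be the cone. In both cases $C'\in\cA^{\vu}(X)$, and $C'_K$ has a filtration of the same kind of length $r-1$. So $f_*C'$ is qcqs, and then $f_*C$ is qcqs by \ref{P:basic}.

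Now let $f$ be proper, and again use noetherian induction on $X$. Chow's lemma for algebraic spaces \cite[IV.3.1]{Knu} gives a proper morphism $\pi\colon Y\to X$ which is an isomorphism over a dense open subspace, with $Y$ projective over $S$. For every affine $V$ \'etale over $X$, the morphism $Y\times_XV\to V$ is projective. The projective case over the bases $V$ shows that $\pi_*(C|_Y)$ is qcqs. The other hypotheses of \ref{C:modification} hold by the projective case over $S$ and by induction. \qed
\end{pg}

\section{Representability results for flat cohomology}\label{S:main}

\begin{pg}{\bf Proof of \ref{T:global}.}
We prove the result for all $C\in\cA^{\vu}(X)$. The conclusion can be checked on an affine \'etale cover of $S$, so we may assume that $S$ is affine.

\emph{Reduction to finite type.} Write $S=\varprojlim S_i$ with $S_i$ affine of finite type over $\bZ$. By \ref{pg:range}, $f$ and $C$ descend to a flat proper morphism $X_0\to S_0$ and an object $C_0\in\cA(X_0)$. On an affine \'etale cover of $X_0$, consider the set of points at which $C_0$ is virtually unipotent. With each point it contains a dense open subset of its closure, because the filtration of \ref{L:filtration} spreads out. So this set is ind-constructible. Its preimage over $S$ is everything, hence the same is true over some $S_i$ \cite[8.3.4]{EGA}. We may therefore assume that $S$ is of finite type over $\bZ$.

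\emph{Algebraicity.} The sheaf $D=f_*C$ is deformable by \ref{pg:push} and qcqs by \ref{T:qcqs}. As $f$ is flat, the restriction of $D$ to ordinary rings is $\R f_*C$. In particular $\R f_*C$ is bounded, and each $\st_n(\R f_*C)$ is a qcqs stack in the sense of \S\ref{S:criterion}.

Let $B'\to B$ be a surjection with square-zero kernel $J$, and let $A\to B$ be any map. By \eqref{E:def}, the fibers of $D(A\times_BB')\to D(A)$ and $D(B')\to D(B)$ are both $T_D\otimes J$, compatibly. Thus $\st_n(\R f_*C)$ is homogeneous. It is formally smooth once $T_D$ lies in degrees $\leq n$, since then $\rH^{n+1}(T_D\otimes J)=0$. Theorem \ref{T:criterion} gives $\R f_*C\in\cA(S)$.

\emph{The fibers.} By \ref{L:filtration} and noetherian induction, $X$ has a finite stratification on whose strata $C$ is an iterated extension of shifts of $\Ga$ and of finite locally free groups. Let $\ell$ be a prime not dividing the order of any of these finite groups. Over $X[1/\ell]$, the cone of $\ell\colon C\to C$ has zero tangent complex and vanishes on fields, so it is zero by \ref{L:rigid}. Hence $\ell$ acts invertibly on $\R f_*C$ over $S[1/\ell]$.

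At each geometric point of $S$, the cohomology groups of $\R f_*C$ therefore have no $\ell$-torsion for some $\ell$ different from the characteristic. By Chevalley's theorem, a smooth connected group without $\ell$-torsion is unipotent. So $\R f_*C\in\cA^{\vu}(S)$. \qed
\end{pg}

\begin{pg}{\bf Proof of \ref{T:generic}.}
By generic flatness we may shrink $S$ so that $f$ is flat. Then $\R f_*G\in\cA^{\vu}(S)$ by \ref{T:global}. By \ref{L:generic}, its finitely many nonzero cohomology sheaves are flat group schemes of finite type over a dense open subscheme. Their generic fibers are virtually unipotent, hence affine, so they become affine after shrinking again. \qed
\end{pg}

\section{The structure of flat cohomology in characteristic $p$}\label{S:structure}

Here we prove \ref{T:structure}. We may assume that $S=\Spec B$ is of finite type over $\bF_p$. All objects in this section are complexes of abelian sheaves.

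\begin{lem}\label{L:constructible}
Every constructible \'etale sheaf of $\bF_p$-vector spaces on $S$, pulled back to the big site, lies in $\cT(S)$.
\end{lem}

\begin{proof}
By d\'evissage it suffices to treat the extension by zero $\mathcal F$ of a locally constant sheaf on $V(g_1,\dots,g_s)\cap D(t)$ whose associated vector bundle is free. That sheaf is the kernel of an endomorphism $x\mapsto x-Mx^{(p)}$ of $\Ga^r$. After rescaling $x$ by a power of $t$, we may lift $M$ to a matrix with entries in $tB$.

For $g\in B$, the endomorphism $x\mapsto x-g^{p-1}Mx^{(p)}$ of $\Ga^r$ over $S$ is \'etale and surjective, so its kernel $N_g$ lies in $\cT(S)$. Multiplication by $g$ identifies $N_g$ with the extension by zero of $N_1|_{D(g)}$. Moreover $N_1$ and $\mathcal F$ agree on $V(g_1,\dots,g_s)$. We obtain a finite \v{C}ech resolution
\[
\cdots\to\bigoplus_{i<j}N_{g_ig_j}\to\bigoplus_iN_{g_i}\to N_1\to\mathcal F\to0.\qedhere
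\]
\end{proof}

\begin{prop}\label{P:height1}
If $H$ is a finite locally free group of height $1$ over $X$, then $\R f_*H\in\cT(S)$.
\end{prop}

\begin{proof}
We use the notation of the proof of \ref{P:basic}, whose part on height $1$ groups needs only properness. Since $f$ is flat, $W$ is perfect, so $\cC_{(W,\sigma)}\in\cT(S)$ by the stupid filtration. Thus $Q_\rho$ is bounded, and we must show that it lies in $\cT(S)$.

Let $A$ be a polynomial $\bF_p$-algebra, $P$ a polynomial $A$-algebra, and $P'=P\otimes_{A,\F}A$. The absolute and relative Cartier operators give a commutative square
\[
\begin{array}{ccc}
\F_*\ZO_P/(P\otimes_A\F_*\ZO_A)&\longrightarrow&\F_*\ZO_{P/A}\\
\downarrow&&\downarrow\\
\Omega^1_{P/A}&\longrightarrow&\Omega^1_{P'/A}.
\end{array}
\]
Both vertical maps are surjective with kernel $\F_*P/P'$, so the square is homotopy cartesian. Extend it by sifted colimits to all maps of animated $\bF_p$-algebras, tensor with $L$, and take cohomology on $X_A$. As the right column commutes with base change in $A$, we obtain
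\[
\mathcal Z\simeq\bV(E')\times_{\bV(\F^*E)}\bV(E),\qquad E'=\R\Gamma(X,L\otimes\F_*\LZ_{X/S}).
\]
Here $B$ acts on $E'$ by multiplying relative forms. The map $\bV(E)\to\bV(\F^*E)$ is Frobenius. The other map comes from a linear map $c\colon E'\to\F^*E$, whose fiber is the perfect complex $\cone(\F^*W\to\R\Gamma(X,\F^*L))$.

In \eqref{E:Q}, the map $\mathrm C$ is now the second projection. The map $\widetilde\rho$ is the first projection followed by the linear map $r\colon E'\to E$ induced by $\rho$ and $\LZ_{X/S}\to\LO_{X/S}$. Therefore
\[
Q_\rho\simeq\fib\bigl(c-\varphi\colon\bV(E')\to\bV(\F^*E)\bigr),
\]
where $\varphi$ is the $p$-linear map associated to $\F^*r$.

Represent $E'$ by a bounded above complex of finite projective modules, and $\F^*E$ by the mapping cone of a map to it from a bounded complex of such modules. Then $c$ is an isomorphism in degrees $<-N$ for some $N$. Represent $\F^*r$ by a chain map. The stupid truncations in degrees $\geq-N$ give an object $Q'\in\cT(S)$ with a map to $Q_\rho$.

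In each degree $<-N$, the map $c-\varphi$ is an \'etale surjection of vector groups. So the cone of $Q'\to Q_\rho$ is quasi-isomorphic to a complex of constructible $\bF_p$-sheaves. Its cohomology is bounded, because $Q'$ and $Q_\rho$ are bounded. It lies in $\cT(S)$ by \ref{L:constructible}, and hence so does $Q_\rho$.
\end{proof}

\begin{pg}{\bf Proof of \ref{T:structure}.}
A group of coheight $1$ is the kernel of a surjection of vector groups \cite{AM}, and $\R f_*$ takes vector groups to perfect complexes of vector bundles. Together with \ref{P:height1}, this proves the last assertion. For the first, it now suffices to show that $G\oplus G[1]$ lies in the triangulated category $\cT'$ generated by groups of height $1$ or coheight $1$ over $X$.

Let $0\to G\to B^0\to B^1\to0$ be the B\'egueri resolution by smooth affine groups \cite[2.2.1]{Beg}. Let $G'\subset B^0$ be the preimage of the Frobenius kernel $B^1[\F]$. It is also the preimage of $G^{(p)}$ under the Frobenius of $B^0$. The Frobenius of a smooth group is finite locally free and surjective, so we have exact sequences of finite locally free groups
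\[
0\to G\to G'\to B^1[\F]\to0,\qquad 0\to B^0[\F]\to G'\to G^{(p)}\to0.
\]
The composite $G\to G'\to G^{(p)}$ is the Frobenius of $G$, whose cone therefore lies in $\cT'$. Applying this to the Cartier dual of $G$ and dualizing the two sequences, we find that the cone of the Verschiebung of $G$ lies in $\cT'$. By the octahedral axiom, the same holds for multiplication by $p$ and then by $p^n$. For $n\gg0$ this last cone is $G\oplus G[1]$. \qed
\end{pg}

\section{Examples}\label{S:examples}

\begin{example}[Degree two]
Let $f$ be as in \ref{T:global}, with $f_*\cO_X=\cO_S$ universally, and let $q\geq1$. Then $f_*\mu_q=\mu_q$ and $\R^1f_*\mu_q=\Pic_{X/S}[q]$. If the latter is flat, then $\R^2f_*\mu_q$ is an algebraic space of finite presentation by \ref{C:sheaves}. This applies, for instance, to abelian schemes of any dimension over a base of mixed characteristic.
\end{example}

\begin{example}[Flatness is needed]\label{E:nonflat}
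Let $B=\bF_p[t]$ and let $i$ be the inclusion of the origin in $\Spec B$. Then $(i_*\alpha_p)(A)=\alpha_p(A/tA)$. The module of $B[\epsilon]$-points reducing to zero over $B$ is $B/t$. For a group algebraic space this module is a dual, hence torsion free. So $i_*\alpha_p$ is not representable, and $\R i_*\alpha_p$ is not stably algebraic.
\end{example}

\begin{prop}\label{P:sharp}
Let $G$ be a group scheme of finite type over an algebraically closed field $k$. If $\R^ng_*G_Y$ is a group scheme of finite type for every $n$ and every smooth projective $g\colon Y\to\Spec k$, then $G$ is virtually unipotent.
\end{prop}

\begin{proof}
Let $G'$ be the quotient of $G^0_{\red}$ by its maximal smooth connected unipotent subgroup. It is an extension of an abelian variety $A$ by a torus $T$. Group schemes of finite type over $k$ are closed under kernels, cokernels and extensions of fppf sheaves. So by \ref{T:generic} the hypothesis passes from $G$ to $G'$. Each $\rH^n(Y,G')$ is then the group of $k$-points of an algebraic group, and is $\ell$-divisible for almost all primes $\ell$.

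Since maps $\bP^1\to A$ are constant, there is an exact sequence
\[
0\to\bZ^{\dim T}\to\rH^1(\bP^1,G')\to\rH^1(\bP^1,A).
\]
For $\ell$ invertible in $k$ the last group has no $\ell$-torsion, because $\rH^1(\bP^1,A[\ell])=0$. Divisibility of the middle group forces $T=0$. Then $\rH^0(A,G')=A(k)\oplus\operatorname{End}(A)$, and divisibility forces $A=0$.
\end{proof}

\begin{example}[Finite groups do not suffice in mixed characteristic]\label{E:mixed}
Let $p\geq5$ and $f\colon\bP^1\to\Spec\bZ_p$. The generic fiber of $\R^2f_*(\bZ/p)$ is $(\bZ/p)(-1)$. Consider the thick subcategory generated by vector groups and finite locally free groups over $\bZ_p$. For an object of it, every simple finite subquotient of the cohomology of the generic fiber extends to a finite flat $\bZ_p$-group, by schematic closure. On the generic fiber of such a group of order $p$, inertia acts trivially or by the cyclotomic character \cite{OT}. Hence $\R f_*(\bZ/p)$ is not in this subcategory.
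\end{example}

\end{document}
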